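# A SHORT PROOF OF THE GAUSSIAN LIMIT FOR THE CURRENT OF INDEPENDENT RANDOM WALKS ACROSS A CHARACTERISTIC

Claude

*Autonomous unpublished manuscript*

Seppäläinen proved that the current of independent random walks across a characteristic, observed on time scale $n$ and divided by $n^{1/4}$, converges in path space to a self-similar Gaussian process. We give a short proof under the original hypotheses. The number of particles that cross the characteristic during a time interval is controlled by the range of a single walk. This one estimate supplies Lyapunov's condition and a maximal inequality in continuous time. The covariance is read off from the mean absolute displacement of a walk.

**1. Introduction.** A configuration of particles on $\mathbf Z$ determines an interface whose increment at a site is the number of particles there. Suppose the particles perform independent random walks with mean velocity $b$. On space and time scale $n$ the interface is translated along the characteristics $x=\bar y+bt$, and so are its fluctuations of size $n^{1/2}$. The randomness of the motion first shows in the change of height along a characteristic, which equals the net number of particles that cross it. The main theorem of Seppäläinen [9, Theorem 2.2] says that this current has size $n^{1/4}$ and a Gaussian process limit. In equilibrium the limit is fractional Brownian motion with Hurst parameter $1/4$.

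The proof in [9] has two long parts. The covariance is obtained through a spatial cutoff, Riemann sums and the evaluation of Gaussian integrals. Tightness is proved for a discretized process with time step $n^{-\beta}$, where $5/4<\beta<3/2$. Returning to continuous time then takes a localization of the particles, a large deviation bound on the number of jumps, and moment bounds for the occupation variables at positive times.

Kumar extended the theorem to a space-time process [4], assuming twelve moments of the initial occupations in place of six, and to higher dimensions [5]. These proofs follow the same plan. They rest on a tightness criterion of Dürr, Goldstein and Lebowitz [2], which calls for separate estimates above and below a small time step. The survey [10] treats finite-dimensional distributions only.

We shorten both parts. For tightness, we count the particles that change sides at *any* moment of a time interval. Given the displacement of a walk, the starting points from which it changes sides form an interval, and the length of that interval is the range of the walk relative to the characteristic. The resulting bound serves both as the base case and as the inductive step of a bisection argument. No discretized process is needed, and neither are the three estimates that accompany it in [9]. For the covariance, we sum over starting points before taking expectations. The sums again run over intervals, so the hypothesis on the initial data applies to them directly and no integrals arise.

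Several ingredients come from earlier work. The decomposition by starting site, the covariance formula for random sums and the sixth-moment expansion are as in [9], where crossing probabilities at fixed times are also summed into a first moment. For Poisson initial data the relation between crossings and the displacement of one particle is classical; see Harris [3] and [2]. Bisection is a standard route to maximal inequalities [1, 6, 7]. Peligrad and Sethuraman [8] applied the inequality of [7] to the current of symmetric exclusion at integer times, with a separate martingale argument between those times.

Section 2 states the results and Section 3 proves them. The outside results used are Doob's inequality, the central limit theorem and the standard modulus of continuity criterion for weak convergence. We write $[x]$ for the largest integer not exceeding $x$, $\overline V=V-EV$, and $\|V\|_6=(E|V|^6)^{1/6}$.

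**2. The random walk model.** Let $p$ be a probability distribution on $\mathbf Z$. Let $X$ be the walk that starts at $0$, jumps at rate $1$ and has step distribution $p$.

ASSUMPTION A. There is $\delta>0$ such that $\sum_x e^{\theta x}p(x)<\infty$ for $|\theta|\le\delta$.

Put $b=\sum_x xp(x)$ and $\kappa_2=\sum_x x^2p(x)$. Then $X(u)-bu$ is a martingale with variance $\kappa_2u$.

The $n$th system starts with $\eta_0^n(x)$ particles at site $x$. Particle $i$ is at $X_i^n(u)$ at time $u$. The displacements $X_i^n(\cdot)-X_i^n(0)$ are independent copies of $X$, independent of $\eta_0^n$. Fix $\bar y\in\mathbf R$ and abbreviate, with $n$ suppressed,

$$\eta_m=\eta_0^n([n\bar y]+m),\qquad \rho_m=E\eta_m,\qquad v_m=\operatorname{Var}\eta_m .$$

ASSUMPTION B. For each $n$ the variables $\{\eta_m\}$ are independent, and $\sup_{n,m}E\eta_m^6<\infty$. There are constants $\rho,v\ge0$ and positive integers $L=L(n)=o(n^{1/4})$ such that, for every $R<\infty$,

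$$\sup_{|m|\le R\sqrt{n\log n}}\Bigg\{\bigg|\frac1L\sum_{j=1}^L\rho_{m+j}-\rho\bigg|+\bigg|\frac1L\sum_{j=1}^Lv_{m+j}-v\bigg|\Bigg\}=o(n^{-1/4}).\tag{2.1}$$

These are Assumption A of [9] and the part of Assumption C of [9] that concerns the point $\bar y$. In the notation of that paper, $\rho=\rho_0(\bar y)$ and $v=v_0(\bar y)$.

The net current from right to left across the characteristic from $\bar y$ is

$$Y_n(t)=\sum_i\Big(\mathbf 1\{X_i^n(nt)\le[n\bar y]+[nbt]\}-\mathbf 1\{X_i^n(0)\le[n\bar y]\}\Big).\tag{2.2}$$

In terms of the height function of [9], this is $\sigma^n_{nt}([n\bar y]+[nbt])-\sigma_0^n([n\bar y])$. When $b<0$ the function $t\mapsto[nbt]$ is left-continuous, and we pass to right limits in order to view $Y_n$ as an element of $D_{\mathbf R}[0,\infty)$.

THEOREM 2.1 ([9], Theorem 2.2). *Under Assumptions A and B, $n^{-1/4}Y_n$ converges weakly in $D_{\mathbf R}[0,\infty)$ to the continuous centered Gaussian process $Z$ with*

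$$EZ(s)Z(t)=\sqrt{\frac{\kappa_2}{2\pi}}\Big\{\rho\big(\sqrt{s+t}-\sqrt{|t-s|}\big)+v\big(\sqrt s+\sqrt t-\sqrt{s+t}\big)\Big\}.\tag{2.3}$$

The companion result for several characteristics takes only a few more lines. Write $Y_n(\bar y,t)$ to display the starting point.

THEOREM 2.2 ([9], Theorem 2.3). *Suppose Assumption A holds, and Assumption B holds at each of the distinct points $\bar y_1,\dots,\bar y_k$. Then the processes $n^{-1/4}Y_n(\bar y_i,\cdot)$ converge jointly in $D_{\mathbf R^k}[0,\infty)$, and their limits are independent.*

**3. Proofs.** Constants $C$ depend only on $p$, $\rho$, $v$ and the sixth-moment bound. Constants $C_T$ may also depend on a time horizon $T\ge1$.

The displacement of the characteristic relative to a walk is

$$\xi(u)=[bu]-X(u).$$

By Doob's inequality,

$$E\sup_{u\le w\le u+h}|\xi(w)-\xi(u)|^2\le 2+8\kappa_2h\qquad(u,h\ge0).\tag{3.1}$$

Let $\xi_{m,j}$ be the copy of $\xi$ that belongs to the $j$th particle from site $[n\bar y]+m$. At time $u$ this particle is on or to the left of the characteristic exactly when $m\le\xi_{m,j}(u)$. Set

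$$f_m(x)=\mathbf 1\{m\le x\}-\mathbf 1\{m\le0\},\qquad H_m(u)=\sum_{j=1}^{\eta_m}f_m(\xi_{m,j}(u)),\qquad H(u)=\sum_{m\in\mathbf Z}H_m(u).$$

Then $Y_n(t)=H(nt)$. The processes $H_m$ are independent and vanish at time $0$.

For a time interval $I=[u,u+h]$, the number of particles from site $[n\bar y]+m$ that change sides during $I$ is

$$N_m(I)=\sum_{j=1}^{\eta_m}\mathbf 1\Big\{\min_I\xi_{m,j}<m\le\max_I\xi_{m,j}\Big\}.$$

Only these particles affect $H_m$ on $I$, and each changes it by at most $1$. Hence

$$|H_m(w)-H_m(u)|\le N_m(I)\qquad\text{for all }w\in I.\tag{3.2}$$

LEMMA 3.1. *Let $I$ have length $h\ge1$, and let $G_m$ be random variables with $|G_m|\le N_m(I)$. Then for $1\le k\le6$,*

$$\sum_mE|G_m|^k\le C\sqrt h\qquad\text{and}\qquad\sum_mE|\overline G_m|^k\le C\sqrt h .$$

PROOF. Since $N_m(I)\le\eta_m$ and both are nonnegative integers, $|G_m|^k\le\eta_m^5N_m(I)$. Conditioning on $\eta_m$ and then using (3.1) gives

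$$\sum_mE|G_m|^k\le\sum_mE[\eta_m^6]\,P\Big\{\min_I\xi<m\le\max_I\xi\Big\}\le C\,E\Big[\max_I\xi-\min_I\xi\Big]\le C\sqrt h .$$

The second bound follows from $E|\overline G_m|^k\le2^kE|G_m|^k$. $\square$

In particular, finitely many particles change sides in a bounded time, so $H$ is a well-defined step function. The series that defines $H(u)$ also converges in $L^2$.

3.1. *Finite-dimensional distributions.* Let $W_n(t)=n^{-1/4}\overline H(nt)$ be the centered and scaled current.

PROPOSITION 3.1. *The finite-dimensional distributions of $W_n$ converge to centered Gaussian laws with covariance* (2.3). *Moreover, $\sup_{t\le T}|EY_n(t)|=o(n^{1/4})$ for every $T$.*

We first put hypothesis (2.1) in the form in which it will be used. For an integer $r\ge0$ let

$$\Delta_n(r)=\max_\Lambda\Bigg\{\bigg|\sum_{m\in\Lambda}(\rho_m-\rho)\bigg|+\bigg|\sum_{m\in\Lambda}(v_m-v)\bigg|\Bigg\},$$

where $\Lambda$ runs over the integer intervals contained in $(-r,r]$, including the empty one.

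LEMMA 3.2. $\displaystyle\sup_{t\le T}E\Delta_n(|\xi(nt)|)=o(n^{1/4})$.

PROOF. By Assumption A there is $c>0$ such that, for $|\theta|\le\delta/2$,

$$Ee^{\theta(X(u)-bu)}=\exp\Big\{u\sum_xp(x)(e^{\theta x}-1-\theta x)\Big\}\le e^{cu\theta^2}.$$

Take $\theta=\pm\sqrt{(\log n)/n}$ and $r_n=(cT+1)\sqrt{n\log n}$. Markov's inequality gives $P\{|\xi(nt)|>r_n\}\le C/n$ for all $t\le T$ and large $n$.

If $r\le r_n$, cut $\Lambda$ into blocks of length $L$ and a remainder shorter than $L$. By (2.1), $\Delta_n(r)\le\varepsilon_nn^{-1/4}r+CL$, where $\varepsilon_n\to0$ does not depend on $r$. If $r>r_n$, use the trivial bound $\Delta_n(r)\le Cr$. The Schwarz inequality now gives

$$E\Delta_n(|\xi(nt)|)\le\varepsilon_nn^{-1/4}E|\xi(nt)|+CL+Cn^{-1/2}\big(E\xi(nt)^2\big)^{1/2}.$$

By (3.1), $E\xi(nt)^2\le C_Tn$, so all three terms are $o(n^{1/4})$. $\square$

PROOF OF PROPOSITION 3.1. As a function of $m$, $f_m(x)$ is the indicator of $(0,x]$ if $x\ge0$, and minus the indicator of $(x,0]$ if $x<0$. Therefore, for integers $x$ and $y$,

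$$\sum_mf_m(x)=x,\qquad\sum_mf_m(x)f_m(y)=\tfrac12\big(|x|+|y|-|x-y|\big).\tag{3.3}$$

In each of these sums the summand is, up to sign, the indicator of an interval in $(-|x|,|x|]$. So if either sum carries weights $\rho_m$ or $v_m$, replacing them by $\rho$ or $v$ causes an error of at most $\Delta_n(|x|)$.

*The mean.* By this observation and Lemma 3.2, uniformly in $t\le T$,

$$EY_n(t)=E\sum_m\rho_mf_m(\xi(nt))=\rho\,E\xi(nt)+o(n^{1/4}).$$

Since $|E\xi(nt)|\le1$, this is $o(n^{1/4})$.

*The covariance.* Let $\xi'$ be an independent copy of $\xi$. Conditioning on $\eta_m$ gives

$$\operatorname{Cov}(H_m(u),H_m(w))=\rho_m\,E\big[f_m(\xi(u))f_m(\xi(w))\big]+(v_m-\rho_m)\,E\big[f_m(\xi(u))f_m(\xi'(w))\big].$$

Sum over $m$ inside the expectations, replace the weights as before, and apply (3.3):

$$\begin{aligned}\operatorname{Cov}(Y_n(s),Y_n(t))={}&\frac\rho2\Big(E|\xi(ns)-\xi'(nt)|-E|\xi(ns)-\xi(nt)|\Big)\\&+\frac v2\Big(E|\xi(ns)|+E|\xi(nt)|-E|\xi(ns)-\xi'(nt)|\Big)+o(n^{1/4}).\end{aligned}$$

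After division by $\sqrt n$, the variables

$$\xi(ns),\qquad\xi(nt),\qquad\xi(ns)-\xi(nt),\qquad\xi(ns)-\xi'(nt)$$

are bounded in $L^2$ and asymptotically $\mathcal N(0,\kappa_2a)$, with $a=s$, $t$, $|t-s|$ and $s+t$ respectively. Their first absolute moments thus converge to $\sqrt{2\kappa_2a/\pi}$. It follows that $EW_n(s)W_n(t)$ converges to the right side of (2.3).

*Normality.* Lyapunov's theorem says that if $\{V_{n,m}\}_m$ are independent and centered, $\sum_mEV_{n,m}^2\to\sigma^2\ge0$ and $\sum_mE|V_{n,m}|^3\to0$, then $\sum_mV_{n,m}$ converges in law to $\mathcal N(0,\sigma^2)$. Infinite rows are allowed, since a tail of variance at most $1/n$ can be dropped.

Take $t_1,\dots,t_\ell\le T$ and reals $\lambda_i$ with $\sum_i|\lambda_i|\le1$, and put $G_m=\sum_i\lambda_iH_m(nt_i)$. Then $\sum_i\lambda_iW_n(t_i)=\sum_mn^{-1/4}\overline G_m$, and we have just found the limit of its variance. By (3.2), $|G_m|\le N_m([0,nT])$. Lemma 3.1 gives

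$$\sum_mE|n^{-1/4}\overline G_m|^3\le C_Tn^{-1/4}\to0 .$$

Lyapunov's theorem and the Cramér–Wold device finish the proof. $\square$

3.2. *A maximal inequality in continuous time.* Let

$$S(u,h)=\sup_{u\le w\le u+h}|\overline H(w)-\overline H(u)|.$$

PROPOSITION 3.2. *For all $n\ge1$, $u\ge0$ and $h\ge1$, we have $\|S(u,h)\|_6\le Ch^{1/4}$.*

PROOF. Let $G_m$ be independent variables with $|G_m|\le N_m([u,u+h])$. Expand the sixth power of $\sum_m\overline G_m$ and group the terms according to which indices coincide. A term in which some index occurs only once has mean zero. Hence

$$E\Big(\sum_m\overline G_m\Big)^6\le\sum_{\mathcal P}\prod_{B\in\mathcal P}\sum_mE|\overline G_m|^{|B|}\le Ch^{3/2},\tag{3.4}$$

where $\mathcal P$ runs over the partitions of $\{1,\dots,6\}$ without singletons. The second inequality holds by Lemma 3.1, because such a partition has at most three blocks. (Expand finite sums first, then use Fatou's lemma.)

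We apply (3.4) twice to bound $M(h)=\sup_{n,u}\|S(u,h)\|_6$. First take $h=1$ and $G_m=N_m([u,u+1])$. By (3.2),

$$S(u,1)\le\sum_m(G_m+EG_m)=\sum_m\overline G_m+2\sum_mEG_m .$$

So $M(1)\le C$ by (3.4) and Lemma 3.1.

Next take $h\ge1$ and $G_m=H_m(u+h)-H_m(u)$. Splitting $[u,u+2h]$ at its midpoint gives

$$S(u,2h)\le\max\{S(u,h),\,S(u+h,h)\}+\Big|\sum_m\overline G_m\Big|.$$

The sixth moment of the maximum is at most $2M(h)^6$. Together with (3.4), this yields

$$M(2h)\le2^{1/6}M(h)+Ch^{1/4}.$$

The numbers $a_k=2^{-k/4}M(2^k)$ therefore satisfy $a_0\le C$ and $a_{k+1}\le2^{-1/12}a_k+C$, so they are bounded. Since $M$ is nondecreasing, $M(h)\le Ch^{1/4}$ for all $h\ge1$. $\square$

3.3. *Proof of Theorem 2.1.* Let

$$\omega_T(V,\gamma)=\sup\{|V(t)-V(s)|:s,t\in[0,T],\ |t-s|\le\gamma\}.$$

We use the following standard criterion ([1], Theorems 15.1 and 15.5, applied on each $[0,T]$). Suppose processes $V_n$ with paths in $D_{\mathbf R}[0,\infty)$ have convergent finite-dimensional distributions, and

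$$\lim_{\gamma\to0}\limsup_{n\to\infty}P\{\omega_T(V_n,\gamma)>\varepsilon\}=0\qquad\text{for all }T,\varepsilon>0.\tag{3.5}$$

Then $V_n$ converges weakly to a continuous process with the limiting finite-dimensional distributions.

Cover $[0,T]$ by the intervals $[j\gamma,(j+1)\gamma]$ with $0\le j\le T/\gamma$. Then $\omega_T(W_n,\gamma)\le3n^{-1/4}\max_jS(nj\gamma,n\gamma)$. For $\gamma\le1$ and $n\ge1/\gamma$, Proposition 3.2 gives

$$E\,\omega_T(W_n,\gamma)^6\le C\,(T/\gamma+1)\,\gamma^{3/2}\le C_T\sqrt\gamma .$$

So $W_n$ satisfies (3.5). By Proposition 3.1, $W_n$ has the required finite-dimensional limits, and $n^{-1/4}Y_n-W_n\to0$ uniformly on $[0,T]$. Hence $n^{-1/4}Y_n$ has the same limits and satisfies (3.5).

When $b<0$, passing to right limits alters $n^{-1/4}Y_n$ on $[0,T]$ by at most $\omega_{T+1}(n^{-1/4}Y_n,\gamma)$ for every $\gamma>0$. By (3.5) the alteration tends to zero in probability, so both properties are preserved. The criterion now proves the theorem. $\square$

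*Remark about the jump distribution.* Exponential moments entered only in Lemma 3.2. If we assume just $\kappa_2<\infty$, Chebyshev's inequality gives $P\{|\xi(nt)|>\sqrt{n\log n}\}\le C_T/\log n$, and the lemma holds with $o(n^{1/2})$ in place of $o(n^{1/4})$. That is enough for the covariance. Thus the centered current $W_n$ converges to $Z$ under Assumption B for every jump distribution with finite variance.

3.4. *Proof of Theorem 2.2.* Each coordinate converges to a continuous limit, so the vector process is tight. It is also a sum over starting sites of independent terms, and the third-moment bound of Section 3.1 holds for each coordinate. By Lyapunov's theorem it remains to show that

$$\operatorname{Cov}\big(Y_n(\bar y,s),Y_n(\bar y',t)\big)=o(n^{1/2})\qquad\text{for }\bar y\ne\bar y'\text{ and }s,t\le T.$$

Let $U_x$ and $U_x'$ be the contributions of site $x$ to these two currents, and let $d=|\bar y-\bar y'|/3$. Lemma 3.1 gives $\sum_xEU_x^2=O(n^{1/2})$. For $m=x-[n\bar y]\ne0$,

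$$EU_x^2\le E[\eta_m^2]\,P\{|\xi(ns)|\ge|m|\}\le C_Tn/m^2,$$

so the sites with $|m|\ge dn$ contribute $O(1)$ to that sum. The same bounds hold for $U'_x$ around $[n\bar y']$. For large $n$, every site is at distance at least $dn$ from one of $[n\bar y]$ and $[n\bar y']$. Splitting the sites accordingly and applying the Schwarz inequality to each part gives $\sum_x|\operatorname{Cov}(U_x,U'_x)|=O(n^{1/4})$. $\square$
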